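\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the limit theorem for matching two random point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barthe and Bordenave on the minimal matching of two independent samples in $\R^d$, when edge lengths are raised to a power $p<d/2$. The idea is to let points remain unmatched for a penalty, and to observe that those which do so fluctuate no more than a Poisson process. The same argument shows that the upper and lower bounds of Barthe and Bordenave coincide, so the rescaled cost converges for every law with enough moments.
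\footnote{{\em AMS Mathematics Subject Classification:} 60D05 (Primary); 90C27; 60F15 (Secondary).}
\end{abstract}

\section{Introduction}

By the theorem of Beardwood, Halton and Hammersley \cite{BHH}, the shortest tour through $n$ independent points of $\R^d$, $d\ge2$, with a common compactly supported law $\mu$, has length $n^{1-1/d}(c_d\int f^{1-1/d}+o(1))$. Here and below, $f$ is the density of the absolutely continuous part of $\mu$. Many other optimization problems over one sample behave in this way, see \cite{S,Y}.

Problems over two samples are harder, because a region may hold more points of one sample than of the other, and the surplus has to travel. The basic example is the bipartite matching. For $p>0$ and multisets $\cX_n=\{X_1,\ldots,X_n\}$, $\cY_n=\{Y_1,\ldots,Y_n\}$, its cost is
$$M_p(\cX_n,\cY_n)=\min_\sigma\sum_{i=1}^n|X_i-Y_{\sigma(i)}|^p,$$
where $\sigma$ ranges over permutations. Throughout, the $X_i$ and $Y_j$ are independent with law $\mu$.

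For $p=1$ and $d\ge3$, the limit for the uniform law on a cube is due to Dobri\'c and Yukich \cite{DY} and to Boutet de Monvel and Martin \cite{BM}. It is stated in \cite{DY} for all compactly supported laws, but Barthe and Bordenave \cite{BB} found a gap in the lower bound. Their own main theorem \cite[Theorem 2]{BB} assumes $0<2p<d$ and a finite moment of order $\alpha>\frac{4dp}{d-2p}$. It provides positive constants $\beta_p(d)$, $\beta'_p(d)$ such that almost surely
\begin{equation}\label{eq:BB}
\beta'_p(d)\int f^{1-\frac pd}\le\liminf_n\frac{M_p(\cX_n,\cY_n)}{n^{1-\frac pd}}\le\limsup_n\frac{M_p(\cX_n,\cY_n)}{n^{1-\frac pd}}\le\beta_p(d)\int f^{1-\frac pd}.
\end{equation}
It also asserts that the upper bound is the limit in two cases: when $\mu$ is uniform on a bounded set, and when $p\le1$ and $f$ is a multiple of the indicator of a bounded set of positive volume.

Later work has treated the transport of a sample to its own law \cite{DSS}, larger exponents \cite{GT1,GT2}, and unbounded samples \cite{CGPT}. Its lower bounds for non-uniform laws rely, as in \cite{BB}, on an auxiliary problem in which points may be matched to the boundary of a cube. Barthe and Bordenave conjectured that $\beta'_p(d)=\beta_p(d)$. Xu \cite{Xu} recently proved this for $p=2$, by reduction to a result of Huesmann, Goldman and Trevisan \cite{HGT} obtained with PDE methods; for $d=1$, see \cite{GT3}. Huesmann and Wachtel \cite{HW} identify the boundary constant with a stationary transport cost for all $p\ge1$, and leave its equality with the upper constant open.

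It turns out to be easier to prove the full limit than to prove \eqref{eq:BB} and its equality cases separately.

\begin{theorem}\label{th:main}
Let $0<2p<d$. There is a constant $\beta\in(0,\infty)$, depending only on $p$ and $d$, with the following property. If $\mu$ is a probability measure on $\R^d$ with $\int|x|^\alpha d\mu<\infty$ for some $\alpha>\frac{2dp}{d-2p}$, then almost surely
$$\lim_{n\to\infty}n^{\frac pd-1}M_p(\cX_n,\cY_n)=\beta\int_{\R^d}f^{1-\frac pd}<\infty.$$
\end{theorem}

This contains every assertion of \cite[Theorem 2]{BB}, under a weaker moment assumption. We check in Section~\ref{sec:final} that $\beta$ equals both of the constants defined there.

Let us describe the proof. We allow a point to stay unmatched at the price $r^p$, with $r$ a large multiple of $n^{-1/d}$. The penalized problem has only short edges and is Lipschitz in $\mu$, so its limit can be computed on step functions. Its cost is a lower bound for $M_p$. To get an upper bound we must match the few points that it leaves over, and this is the one new step. Adding a point to the samples changes the leftover set by exactly one point. By the Poincar\'e inequality, the leftover points are then as well balanced as two Poisson processes, and the usual dyadic scheme matches them at small cost.

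Both bounds thus come from the same functional. The boundary functional of \cite{BB}, its inverse subadditivity inequality, its choices of partitions adapted to $f$ and its case distinctions are no longer needed. Apart from basic facts on measures and Poisson processes, we use only two standard inequalities, \eqref{eq:mcd} and \eqref{eq:poincare} below.

Several ingredients are borrowed. The dyadic scheme is that of \cite{BM}, and the use of concentration and of annuli follows \cite{BB}. The penalized problem is the ``diluted matching'' used by W\"astlund \cite{W} in the mean field model, where it is completed by an expansion argument. Its Euclidean limit (Proposition~\ref{prop:pen}) is essentially a case of a law of large numbers of Mitsche and Penrose \cite[Theorem 4.9]{MP}, which we reprove. The alternating path argument in Lemma~\ref{lem:left} is classical, and is a variant of the nesting lemma for random assignments \cite{BCR}.

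Section~\ref{sec:general} collects the standard estimates. Section~\ref{sec:pen} computes the limit of the penalized problem, and Section~\ref{sec:remove} removes the penalty, which proves Theorem~\ref{th:main}. Section~\ref{sec:upper} uses the same tools to recover the result of \cite{BB} on abstract bipartite functionals. Section~\ref{sec:final} identifies the constants.

\section{A general setting}\label{sec:general}

We fix $0<2p<d$ and write
$$s=1-\tfrac pd\in(\tfrac12,1).$$
The letter $C$ denotes constants depending only on $p$, $d$ and the functional under study; other dependences are shown by a subscript. We write $\|\nu\|$ for the total variation norm, $\nu|_A$ for the restriction of $\nu$ to $A$, and $\cX(A)$ for $\card(\cX\cap A)$. Densities are identified with measures. Cubes have sides parallel to the axes, and $\cG_\ell$ is the grid of cells $\ell(z+[0,1)^d)$, $z\in\mathbb Z^d$.

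As in \cite{BB}, we consider a measurable functional $L(\cX,\cY)\ge0$ of two finite multisets which is homogeneous, regular and subadditive. With $\Delta$ the diameter of all the points involved, this means:
\begin{itemize}
\item[(H)] $L(a+\lambda\cX,a+\lambda\cY)=\lambda^pL(\cX,\cY)$ for $a\in\R^d$ and $\lambda>0$. In particular $L(\emptyset,\emptyset)=0$.
\item[(R)] Adding one point to $\cX$ or to $\cY$ changes $L$ by at most $C\Delta^p$.
\item[(S)] $L(\bigcup_i\cX_i,\bigcup_i\cY_i)\le\sum_iL(\cX_i,\cY_i)+C\Delta^p\sum_i\big(1+|\card\cX_i-\card\cY_i|\big)$ for all finite families.
\end{itemize}

We extend $M_p$ to all pairs by minimizing over matchings with $\min(\card\cX,\card\cY)$ edges. It satisfies (H). A matching which is $k$ edges short of this number can be completed at cost at most $k\Delta^p$. This gives (R), since an optimal matching is at most one edge short after a point is added or deleted. It also gives (S), since a union of optimal matchings leaves $\sum_i|\card\cX_i-\card\cY_i|$ points unmatched.

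For a finite measure $\nu$ with bounded support, let $F(\nu)=\E L(\cX,\cY)$, where $\cX,\cY$ are independent Poisson processes of intensity $\nu$. Note that $\E(\cX(A)-\cY(A))^2=2\nu(A)$. By superposition of Poisson processes, (R) and (S) give
\begin{align}
|F(\nu)-F(\nu')|&\le C\Delta^p\|\nu-\nu'\|,\label{eq:lip}\\
F\Big(\sum_i\nu_i\Big)&\le\sum_iF(\nu_i)+C\Delta^p\sum_i\big(1+\sqrt{\|\nu_i\|}\big)\label{eq:sub}
\end{align}
for measures carried by a common set of diameter $\Delta$. (For \eqref{eq:lip}, let the processes share their parts of intensity $\nu\wedge\nu'$.)

\subsection{Consequences of subadditivity}

Say that a pair $(\cX,\cY)$ of random finite multisets is \emph{$V$-balanced} if
$$\sum_{A\in\mathcal A}\E\big(\cX(A)-\cY(A)\big)^2\le V$$
for every finite Borel partition $\mathcal A$ of $\R^d$. Two independent Poisson processes of intensity $\nu$ are $2\|\nu\|$-balanced. The dyadic scheme needs nothing more than this.

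\begin{lemma}\label{lem:dyadic}
Let $(\cX,\cY)$ be $V$-balanced and contained in $[0,D)^d$. For $\ell>0$ and $N=(D/\ell)^d$,
\begin{align}
\E L(\cX,\cY)&\le\sum_{Q\in\cG_\ell}\E L(\cX\cap Q,\cY\cap Q)+C\ell^p\big(N+\sqrt{NV}\big)\label{eq:dy1}\\
&\le C\ell^p\big(\E\card(\cX\cup\cY)+N+\sqrt{NV}\big).\label{eq:dy2}
\end{align}
\end{lemma}

\begin{proof}
For $k=0,1,\ldots$, as long as $2^k\ell<D$, use (S) to merge the cells of $\cG_{2^k\ell}$ that meet $[0,D)^d$ into cells of $\cG_{2^{k+1}\ell}$. At the end, one cell contains all the points. Step $k$ involves at most $2^d2^{-kd}N$ cells, so by the Cauchy--Schwarz inequality its expected error is at most
$$C(2^k\ell)^p\big(2^{-kd}N+\sqrt{2^{-kd}NV}\big).$$
These errors are summable because $p<d/2$, which proves \eqref{eq:dy1}. By (R), the cost within a cell is at most $C\ell^p$ per point, which proves \eqref{eq:dy2}.
\end{proof}

For Poisson processes, the choice $N=\|\nu\|$ in \eqref{eq:dy2} shows that if $\nu$ is carried by a set of diameter $\Delta$,
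\begin{equation}\label{eq:size}
F(\nu)\le C\Delta^p\|\nu\|^s.
\end{equation}
Next, let $\sigma$ be a finite measure carried by a compact Lebesgue-null set $K$. The total volume $v(\ell)$ of the cells of $\cG_\ell$ that meet $K$ tends to $0$ with $\ell$. By \eqref{eq:size} and H\"older's inequality,
\begin{equation}\label{eq:null}
n^{-s}\sum_{Q\in\cG_\ell}F(n\sigma|_Q)\le C\ell^p\sum_{Q\in\cG_\ell}\sigma(Q)^s\le C\|\sigma\|^s\,v(\ell)^{p/d}.
\end{equation}

\subsection{Consequences of regularity}

\subsubsection{Reduction to averages and to bounded supports}

We use McDiarmid's inequality \cite{McD}: if $Z$ is a function of $k$ independent variables, and changing one of them changes $Z$ by at most $c$, then
\begin{equation}\label{eq:mcd}
\mathbb P(|Z-\E Z|>t)\le2\exp\big(-2t^2/(kc^2)\big).
\end{equation}
Let $\mu$ and $\alpha$ be as in Theorem~\ref{th:main}. The condition on $\alpha$ reads
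\begin{equation}\label{eq:alpha}
\tfrac p\alpha+\tfrac12<s.
\end{equation}
Put $A_0=\{|x|<1\}$ and $A_j=\{2^{j-1}\le|x|<2^j\}$ for $j\ge1$. Let $J=J(n)$ be the least integer with $2^J>n^{1/\alpha}$, and set $B_n=A_0\cup\dots\cup A_J$ and $\mu_n=\mu|_{B_n}$.

\begin{proposition}\label{prop:red}
Almost surely, $L(\cX_n,\cY_n)=F(n\mu_n)+o(n^s)$. Moreover,
\begin{equation}\label{eq:annuli}
\limsup_nn^{-s}F(n\mu_n)\le\sum_{j\ge0}\limsup_nn^{-s}F(n\mu|_{A_j})<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $Z_n=L(\cX_n\cap B_n,\cY_n\cap B_n)$. Since $\sum_i\mu(|x|>i^{1/\alpha})<\infty$, almost surely $|X_i|,|Y_i|\le i^{1/\alpha}$ for large $i$. Hence $L(\cX_n,\cY_n)=Z_n$ for large $n$. By (R), adding, deleting or moving a sample point changes $Z_n$ by at most $Cn^{p/\alpha}$. So \eqref{eq:mcd}, \eqref{eq:alpha} and the Borel--Cantelli lemma give $Z_n-\E Z_n=o(n^s)$ almost surely. Replacing the two sample sizes by independent Poisson variables of mean $n$ gives $|\E Z_n-F(n\mu_n)|\le Cn^{p/\alpha}\sqrt n=o(n^s)$.

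By \eqref{eq:sub}, $F(n\mu_n)\le\sum_{j\le J}F(n\mu|_{A_j})+C(J+1)n^{p/\alpha}\sqrt n$, and the last term is $o(n^s)$. By \eqref{eq:size} and Markov's inequality, $n^{-s}F(n\mu|_{A_j})\le C_{\mu,\alpha}2^{j(p-\alpha s)}$. This bound is summable in $j$ by \eqref{eq:alpha}, and \eqref{eq:annuli} follows by dominated convergence.
\end{proof}

\subsubsection{Approximation by step functions}

In the next lemma, $n$ may tend to infinity through real values.

\begin{lemma}\label{lem:approx}
Let $\Phi_n$ be real functions on the finite measures of $\R^d$. Assume that for some constant $\Lambda$ and some function $h$:
\begin{itemize}
\item[(i)] $|\Phi_n(\nu)-\Phi_n(\nu')|\le\Lambda\|\nu-\nu'\|$ for all $n,\nu,\nu'$;
\item[(ii)] if $\nu,\nu'$ have disjoint compact supports, then $\Phi_n(\nu+\nu')=\Phi_n(\nu)+\Phi_n(\nu')$ for large $n$;
\item[(iii)] $\Phi_n(a\1_Q)\to h(a)\Vol(Q)$ for every cube $Q$ and every $a\ge0$;
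\item[(iv)] $\Phi_n(\sigma)\to0$ if $\sigma$ is carried by a compact Lebesgue-null set.
\end{itemize}
Then $\Phi_n(\nu)\to\int h(g)$ for every finite measure $\nu$, where $g$ is the density of its absolutely continuous part.
\end{lemma}

\begin{proof}
The hypotheses imply that $h$ is $\Lambda$-Lipschitz and $h(0)=0$. By (ii)--(iv), the conclusion holds for $\nu=\sigma+\sum_{i=1}^ka_i\1_{Q_i}$, where $\sigma$ is carried by a compact null set $K$ and the $Q_i$ are disjoint closed cubes that avoid $K$. Such measures are dense in total variation. Indeed, choose $K$ by inner regularity of the singular part, and then approximate $g$ in $L^1$ within the open set $K^c$, which has full measure. Both $\Phi_n(\nu)$ and $\int h(g)$ are $\Lambda$-Lipschitz in $\nu$, so the conclusion extends to all $\nu$.
\end{proof}

\section{Penalized matchings}\label{sec:pen}

In this section and the next, $L=M_p$. For $r>0$, define
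$$P_r(\cX,\cY)=\min_m\Big\{\sum_{(x,y)\in m}|x-y|^p+r^p\card\{\text{points unmatched by }m\}\Big\},$$
where $m$ ranges over matchings of any size between $\cX$ and $\cY$. For a finite measure $\nu$, let $F_r(\nu)$ be the mean of $P_r$ for two independent Poisson processes of intensity $\nu$. The functional $P_r$ is translation invariant and $P_{\lambda r}(\lambda\cX,\lambda\cY)=\lambda^pP_r(\cX,\cY)$. It has three further elementary properties.
\begin{itemize}
\item[(a)] $|F_r(\nu)-F_r(\nu')|\le2r^p\|\nu-\nu'\|$. Indeed, adding or deleting a point increases $P_r$ by at most $r^p$: leave the new point, or the former partner, unmatched.
\item[(b)] $F_r(\nu+\nu')\le F_r(\nu)+F_r(\nu')$, by taking unions of matchings. Equality holds if the supports are more than $2^{1/p}r$ apart, because an optimal matching has no edge longer than $2^{1/p}r$.
\item[(c)] $F_r(\nu)\le F(\nu)+r^p\sqrt{2\|\nu\|}$ if $\nu$ has bounded support, because $P_r\le M_p+r^p|\card\cX-\card\cY|$.
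\end{itemize}

\subsection{Uniform samples}

\begin{lemma}\label{lem:cube}
For $\rho>0$, the limit $\gamma(\rho)=\lim_{\ell\to\infty}\ell^{-d}F_\rho(\1_{[0,\ell)^d})$ exists. As $\rho\to\infty$, it increases to a constant $\beta\in(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $k>0$. Up to a remainder of volume $o(\ell^d)$, the cube $[0,\ell)^d$ is a disjoint union of cubes of side $k$. By (a) and (b),
$$\limsup_{\ell\to\infty}\ell^{-d}F_\rho(\1_{[0,\ell)^d})\le k^{-d}F_\rho(\1_{[0,k)^d}).$$
Taking the lower limit as $k\to\infty$ shows that $\gamma(\rho)$ exists. It is nondecreasing in $\rho$, and bounded by (c) and \eqref{eq:size}. Finally, each point of $\cX$ with no point of $\cY$ within distance $1$ contributes at least $1$ to $P_1$. Hence $\gamma(1)\ge e^{-\omega_d}$, where $\omega_d$ is the volume of the unit ball.
\end{proof}

\subsection{General measures}

\begin{proposition}\label{prop:pen}
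Let $\nu$ be a finite measure whose absolutely continuous part has density $g$. For $\rho>0$ and $r=\rho n^{-1/d}$,
$$\lim_{n\to\infty}n^{-s}F_r(n\nu)=\int g^s\,\gamma(\rho g^{1/d}),\qquad\text{with }\gamma(0):=0.$$
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:approx} to $\Phi_n(\nu)=n^{-s}F_r(n\nu)$. Properties (a) and (b) give (i), with $\Lambda=2\rho^p$, and (ii). For (iii) with $a>0$, dilate by $(na)^{1/d}$. The cube $Q$ becomes a cube $Q'$ of volume $na\Vol(Q)$, and
$$\Phi_n(a\1_Q)=n^{-s}(na)^{-p/d}F_{\rho a^{1/d}}(\1_{Q'})\longrightarrow a^s\gamma(\rho a^{1/d})\Vol(Q).$$
For (iv), fix $\ell>0$ and split $\sigma$ along $\cG_\ell$. By (b), (c) and \eqref{eq:null}, $\limsup_n\Phi_n(\sigma)\le C\|\sigma\|^sv(\ell)^{p/d}$. Now let $\ell\to0$.
\end{proof}

\section{Removing the penalty}\label{sec:remove}

\subsection{The unmatched points}

We use the Poincar\'e inequality on Poisson space \cite[Theorem 18.7]{LP}: if $\eta$ is a Poisson process with finite intensity measure $\lambda$ and $S(\eta)$ is square integrable, then
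\begin{equation}\label{eq:poincare}
\operatorname{Var}S(\eta)\le\int\E\big(S(\eta+\delta_z)-S(\eta)\big)^2\,\lambda(dz).
\end{equation}

\begin{lemma}\label{lem:left}
Let $\cX,\cY$ be independent Poisson processes with finite intensity $\nu$, and let $r>0$. If ties are broken suitably at random, the points $\cX'\subset\cX$, $\cY'\subset\cY$ left unmatched by an optimal matching for $P_r(\cX,\cY)$ form a $2\|\nu\|$-balanced pair.
\end{lemma}

\begin{proof}
Give the points of $\cX$ the sign $+1$ and those of $\cY$ the sign $-1$. Give every point an independent uniform label in $[0,1]$. The result is a Poisson process $\eta$ on $\R^d\times\{\pm1\}\times[0,1]$ whose intensity $\lambda$ has mass $2\|\nu\|$. For a matching $m$, let
$$w(m)=\big(\text{penalized cost of }m,\ \text{sum of the labels of its unmatched points}\big)\in\R^2,$$
and order these weights lexicographically. Call a configuration generic if its distinct subsets have distinct label sums. Almost surely $\eta$ is generic, and so is $\eta+\delta_z$ for $\lambda$-almost every $z$. In a generic configuration, all matchings of minimal weight leave the same set $U(\eta)$ unmatched. This set defines $(\cX',\cY')$.

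We claim that \emph{if $\eta+\delta_z$ is generic, then $U(\eta)$ and $U(\eta+\delta_z)$ differ by exactly one point.} Let $m$ and $m'$ have minimal weight for $\eta$ and $\eta+\delta_z$. The components of $m\sd m'$ are alternating paths and cycles, and a point of $\eta$ is matched in just one of $m,m'$ exactly when it is an end of one of the paths. Suppose that one of these paths, $\Gamma$, avoids $z$. Then $m\sd\Gamma$ and $m'\sd\Gamma$ are matchings of $\eta$ and of $\eta+\delta_z$, and
$$w(m\sd\Gamma)+w(m'\sd\Gamma)=w(m)+w(m').$$
Neither weight can decrease, so $m\sd\Gamma$ also has minimal weight. But its unmatched set differs from that of $m$ at the ends of $\Gamma$, a contradiction. So every path contains $z$. If $m'$ leaves $z$ unmatched, there is no path, and the two sets differ by $z$. Otherwise there is one path, which starts at $z$, and they differ by its other end. The claim is proved.

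Let $\mathcal A$ be a finite Borel partition of $\R^d$, and put $S_A(\eta)=\cX'(A)-\cY'(A)$ for $A\in\mathcal A$. Reversing all signs preserves the law of $\eta$ and turns $S_A$ into $-S_A$, so $\E S_A=0$. By the claim, $\sum_A(S_A(\eta+\delta_z)-S_A(\eta))^2=1$. Summing \eqref{eq:poincare} over $A$ gives $\sum_A\E S_A^2\le2\|\nu\|$.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $\nu$ be a finite measure on $[0,D)^d$. For $r,\ell>0$ and $N=(D/\ell)^d$,
$$F(\nu)\le\big(1+C(\ell/r)^p\big)F_r(\nu)+C\ell^p\big(N+\sqrt{N\|\nu\|}\big).$$
\end{proposition}

\begin{proof}
Complete the matching of Lemma~\ref{lem:left} by an optimal matching of $\cX'$ and $\cY'$. This gives $M_p(\cX,\cY)\le P_r(\cX,\cY)+M_p(\cX',\cY')$. Bound the mean of the last term by \eqref{eq:dy2}, noting that $\card(\cX'\cup\cY')\le r^{-p}P_r(\cX,\cY)$.
\end{proof}

\subsection{Lower and upper limits}

\begin{proof}[Proof of Theorem~\ref{th:main}]
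Let $\beta$ be the constant of Lemma~\ref{lem:cube}. By Proposition~\ref{prop:red}, it is enough to show that $n^{-s}F(n\mu_n)\to\beta\int f^s$; the limit is then finite by \eqref{eq:annuli}. Fix $\rho>0$ and put $r=\rho n^{-1/d}$.

By (c) and (a),
$$F(n\mu_n)\ge F_r(n\mu)-2\rho^pn^s\mu(B_n^c)-r^p\sqrt{2n}=F_r(n\mu)-o(n^s).$$
So Proposition~\ref{prop:pen} gives $\liminf_nn^{-s}F(n\mu_n)\ge\int f^s\gamma(\rho f^{1/d})$. As $\rho\to\infty$, this increases to $\beta\int f^s$.

For the upper limit, apply Proposition~\ref{prop:compare} to a translate of $n\mu|_{A_j}$, with $\ell=\rho^{1/2}n^{-1/d}$. By Proposition~\ref{prop:pen} and the bound $\gamma\le\beta$,
$$\limsup_nn^{-s}F(n\mu|_{A_j})\le\big(1+C\rho^{-p/2}\big)\beta\int_{A_j}f^s+C_j\big(\rho^{\frac p2-\frac d2}+\rho^{\frac p2-\frac d4}\big).$$
As $\rho\to\infty$, the right-hand side tends to $\beta\int_{A_j}f^s$, because $p<d/2$. Sum over $j$ and use \eqref{eq:annuli}.
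\end{proof}

\section{Upper limits for general functionals}\label{sec:upper}

The tools of Section~\ref{sec:general} also give the abstract result \cite[Theorem 3]{BB}, again under the weaker moment assumption. This section is not used in the proof of Theorem~\ref{th:main}.

\begin{theorem}\label{th:general}
Let $0<2p<d$ and let $L$ satisfy {\rm (H)}, {\rm (R)} and {\rm (S)}. There is a constant $\beta_L$ such that, for every $\mu$ as in Theorem~\ref{th:main}, almost surely
$$\limsup_nn^{\frac pd-1}L(\cX_n,\cY_n)\le\beta_L\int f^{1-\frac pd}.$$
If $\mu$ is uniform on a bounded Borel set $\Omega$ of positive volume, then $n^{\frac pd-1}L(\cX_n,\cY_n)\to\beta_L\Vol(\Omega)^{\frac pd}$ almost surely.
\end{theorem}

\begin{proof}
Put $\varphi(u)=F(u\1_{[0,1)^d})$, so that $\varphi(u)\le Cu^s$ by \eqref{eq:size}. Fix $t\ge1$. For real $n>0$, set
$$\ell=(t/n)^{1/d},\qquad\Phi_n(\nu)=n^{-s}\sum_{Q\in\cG_\ell}F(n\nu|_Q).$$
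We apply Lemma~\ref{lem:approx}. Condition (i) follows from \eqref{eq:lip} with $\Lambda=Ct^{p/d}$. Condition (ii) holds because $\ell\to0$, and (iv) is \eqref{eq:null}. For the density $a\1_Q$, each cell inside the cube $Q$ contributes $n^{-s}\ell^p\varphi(ta)=\ell^dt^{-s}\varphi(ta)$, and by (i) the cells that meet $\partial Q$ contribute $o(1)$ in total. So (iii) holds with $h(a)=t^{-s}\varphi(ta)$.

Let $\nu$ be finite with bounded support, and let $g$ be the density of its absolutely continuous part. After a translation, \eqref{eq:dy1} and Lemma~\ref{lem:approx} give
\begin{equation}\label{eq:up}
\limsup_nn^{-s}F(n\nu)\le\int t^{-s}\varphi(tg)+C_\nu\,t^{\frac12-s}.
\end{equation}
For $\nu=\1_{[0,1)^d}$, this implies $\limsup_nn^{-s}\varphi(n)\le\liminf_{t\to\infty}t^{-s}\varphi(t)$. Hence $\beta_L=\lim_{t\to\infty}t^{-s}\varphi(t)$ exists. For general $\nu$, dominated convergence as $t\to\infty$ turns \eqref{eq:up} into
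\begin{equation}\label{eq:up2}
\limsup_nn^{-s}F(n\nu)\le\beta_L\int g^s.
\end{equation}
With Proposition~\ref{prop:red}, this proves the first assertion.

For the second, we pass to the complement as in \cite{BB}. Let $a=1/\Vol(\Omega)$ and let $Q$ be a cube containing $\Omega$. By \eqref{eq:sub},
$$F(na\1_\Omega)\ge F(na\1_Q)-F(na\1_{Q\setminus\Omega})-O(\sqrt n).$$
By (H), $n^{-s}F(na\1_Q)\to\beta_La^s\Vol(Q)$. Applying \eqref{eq:up2} to $a\1_{Q\setminus\Omega}$, we get
$$\liminf_nn^{-s}F(n\mu)\ge\beta_La^s\Vol(\Omega)=\beta_L\Vol(\Omega)^{p/d}.$$
Since $\mu_n=\mu$ for large $n$, Proposition~\ref{prop:red} concludes the proof.
\end{proof}

\section{Final comments}\label{sec:final}

Let us identify $\beta$ with the two constants of \eqref{eq:BB}, as they are defined in \cite{BB}. Let $\cX,\cY$ be independent Poisson processes of intensity $n$ on $Q=[0,1]^d$. The constant $\beta_p(d)$ is the limit of $n^{-s}\E M_p(\cX,\cY)$, which is $\beta$ by the proof of Theorem~\ref{th:main}. The constant $\beta'_p(d)$ is the limit of $n^{-s}\E L_{\partial Q}(\cX,\cY)$. Here $L_{\partial Q}$ is defined like $P_r$, except that an unmatched point $x$ pays $q\operatorname{dist}(x,\partial Q)^p$, with $q=\min(1,2^{p-1})$. Comparing the penalties gives
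$$P_r-r^p\card\{x\in\cX\cup\cY:\operatorname{dist}(x,\partial Q)\le q^{-1/p}r\}\le L_{\partial Q}\le M_p+C|\card\cX-\card\cY|.$$
For $r=\rho n^{-1/d}$, both correction terms have mean $o(n^s)$. By Proposition~\ref{prop:pen}, $\gamma(\rho)\le\beta'_p(d)\le\beta$ for every $\rho$. Therefore $\beta'_p(d)=\beta_p(d)=\beta$ whenever $0<2p<d$.

When $\mu$ has bounded support, the tail bound \eqref{eq:mcd} shows that the convergence in Theorem~\ref{th:main} also holds in $L^k$ for every finite $k$.

Lemma~\ref{lem:left} relies on the structure of the symmetric difference of two matchings. We do not have an analogue for the bipartite traveling salesperson tour or the other graph problems of \cite{BB}. For these, Theorem~\ref{th:general} applies, but their lower bounds for non-uniform laws are not reproved here.

\end{document}
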